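\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CCt}{\mathbb{C}(\!(t)\!)}
\newcommand{\cI}{\mathcal{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The Ceresa class of a multitwist: torsion from symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{Ceresa class} of a mapping class is a topological counterpart of the Ceresa cycle of an algebraic curve. Corey, Ellenberg and Li used handlebody groups to prove that this class is torsion for every positive multitwist. We give a short proof whose only input about the Johnson homomorphism is its equivariance. The class has a representative that is fixed by several Dehn twists, and this forces it to be torsion. The argument treats all genera and all configurations of curves at once, and it bounds the order of the class.
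\end{abstract}

\maketitle

\section{Introduction}

A pointed algebraic curve sits inside its Jacobian, and subtracting its image under $-1$ gives the \emph{Ceresa cycle}. This cycle vanishes in homology, yet for a very general curve of genus at least $3$ it survives modulo algebraic equivalence \cite{Ceresa}. Hain and Matsumoto \cite{HM} identified its \'etale cohomology class with an $\ell$-adic form of Morita's extension \cite{Morita} of the Johnson homomorphism $J$.

Building on this, Corey, Ellenberg and Li \cite{CEL} attached a \emph{Ceresa class} to each mapping class $f$ of a surface. It is represented by $J([f,\tau])$, where $\tau$ is any mapping class acting as $-I$ on homology. Their main result \cite[Theorem~6.8 and \S6.5]{CEL} says that the class is torsion when $f$ is a \emph{positive multitwist}, meaning a product of positive powers of Dehn twists about disjoint curves. This covers the tropical curves with integral edge lengths, and by a comparison of monodromy they deduce that the $\ell$-adic Ceresa class of a curve over $\CCt$ is torsion \cite[Theorem~3.2]{CEL}.

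Their proof places $[f,\tau]$ in the Luft--Torelli group of a handlebody. By a theorem of Pitsch \cite{Pitsch}, this group is generated in genus $g\geq 3$ by certain bounding pair maps, on which $J$ can be evaluated. Genus $2$ is handled by inspecting configurations. When the curves span a subgroup of rank $d<g$ in homology, the constraints from $2^{g-d}$ handlebodies are combined. Finiteness then comes from a filtration on exterior powers.

Theorem~\ref{thm:main} below recovers their result in full, for punctured and closed surfaces. We replace the handlebodies by one observation: \emph{a Dehn twist that commutes with both $f$ and $\tau$ fixes $J([f,\tau])$}. For a suitable $\tau$ there are $2g-d$ evident twists of this kind. Their common fixed vectors can be read off in a basis, and two identities show that each of them gives a torsion class. We need no generating set for any group, we never evaluate $J$ on a particular element, and we do not divide into cases by $g$ or $d$.

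The other ingredients are adapted from \cite{CEL} and are proved here from scratch. The system of curves and the choice of $\tau$ follow \cite[\S6.4]{CEL}, and positivity is used as in \cite[Proposition~6.2]{CEL}. Of the two identities, the first is a case of \cite[Proposition~5.6]{CEL} and the second is an ungraded form of \cite[(7.1)]{CEL}. For $d=g$, our bound on the order can also be read off from \cite[\S5.2]{CEL}. Constraining a Ceresa class by symmetry is a familiar idea, applied for instance in \cite{BLLS} to a finite automorphism group. The point of this note is that the twists commuting with $f$ and $\tau$ already suffice.

There are related approaches outside topology. Litt suggested an algebro-geometric proof by weights \cite[Remark~3.3]{CEL}. Shnidman and Sweeting \cite[Theorem~E]{SS} locate the modified diagonal class of a semistable curve in the monodromy filtration, by means of the weight spectral sequence of its triple product. Amini, Corey and Monin \cite{ACM} give a formula for a Ceresa class defined by tropical Abel--Jacobi theory, and compare it with the class of \cite{CEL} assuming a conjectural formula for $J$. None of these results is used here.

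We recall the definition of the Ceresa class in \S\ref{sec:def}, do the linear algebra in \S\ref{sec:algebra}, and prove the theorem in \S\ref{sec:proof}. Two examples in \S\ref{sec:examples} illustrate the bound and the role of positivity.

\section{The Ceresa class of a mapping class}
\label{sec:def}

\subsection{Dehn twists and the Johnson homomorphism}
Let $\Sigma_g$ be a closed oriented surface of genus $g$, and let $\Sigma_g^1$ be the complement of a point in it. Write $\Gamma_g$ and $\Gamma_g^1$ for their mapping class groups. Both act on $H=H_1(\Sigma_g^1,\Z)=H_1(\Sigma_g,\Z)$, preserving the intersection pairing $\hat{i}$. The kernels of these actions are the Torelli groups $\cI_g$ and $\cI_g^1$. Put $L=\wedge^3H$. Since $L=0$ for $g\leq 1$, we assume $g\geq 2$, and we embed $H$ in $L$ by wedging with the symplectic form.

We use three elementary facts about Dehn twists \cite[\S3.5 and Proposition~6.3]{FM}. Twists about disjoint curves commute. If $a$ and $b$ meet transversely in one point, then the braid relation $T_aT_bT_a=T_bT_aT_b$ holds. Finally,
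\begin{equation}
\label{eq:transvection}
T_a(h)=h+\hat{i}([a],h)\,[a] \qquad (h\in H).
\end{equation}

The Johnson homomorphism $J:\cI_g^1\to L$ is a group homomorphism satisfying
\begin{equation}
\label{eq:equivariance}
J(\phi t\phi^{-1})=\phi\cdot J(t) \qquad (\phi\in\Gamma_g^1,\ t\in\cI_g^1).
\end{equation}
On filling in the puncture it descends to $J:\cI_g\to L/H$. See \cite{Johnson} or \cite[\S6.6]{FM}. The proof uses nothing else about $J$.

\subsection{Definition of the class}
Choose $\tau\in\Gamma_g^1$ acting as $-I$ on $H$. For every $\phi\in\Gamma_g^1$, the commutator $[\phi,\tau]=\phi\tau\phi^{-1}\tau^{-1}$ lies in $\cI_g^1$. We have
\[
[\phi\psi,\tau]=\phi[\psi,\tau]\phi^{-1}\cdot[\phi,\tau],
\qquad
[\phi,t\tau]=\phi t\phi^{-1}\cdot[\phi,\tau]\cdot t^{-1}.
\]
By \eqref{eq:equivariance}, the first identity makes $\phi\mapsto J([\phi,\tau])$ a crossed homomorphism. The second shows that replacing $\tau$ by $t\tau$, with $t\in\cI_g^1$, adds the coboundary of $J(t)$. So the following definition, taken from \cite{CEL}, does not depend on $\tau$.

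\begin{definition}
For $f\in\Gamma_g^1$, the \emph{Ceresa class} $\mu(f)\in H^1(\langle f\rangle,L)$ is the class of $\phi\mapsto J([\phi,\tau])$ on the group $\langle f\rangle$. For $f\in\Gamma_g$, the same formula with $\tau\in\Gamma_g$ defines $\nu(f)\in H^1(\langle f\rangle,L/H)$.
\end{definition}

A crossed homomorphism on $\langle f\rangle$ is determined by its value at $f$. Hence, if $\delta$ denotes the action of $f$ on $H$ and on $L$, then for any integer $m$,
\begin{equation}
\label{eq:criterion}
m\,\mu(f)=0 \quad\Longleftrightarrow\quad m\,J([f,\tau])\in(\delta-I)L.
\end{equation}
We will use this criterion to prove the following.

\begin{theorem*}[Theorem~\ref{thm:main}]
Every positive multitwist on $\Sigma_g^1$ or $\Sigma_g$ has torsion Ceresa class.
\end{theorem*}

\section{Torsion classes in $H^1(\Z,L)$}
\label{sec:algebra}

\begin{lemma}
\label{lem:algebra}
Let $N$ be an endomorphism of $H$ with kernel $K$, and let $Y$ be a subgroup with $NH\subseteq Y\subseteq K$. Suppose that $n=[Y:NH]$ is finite. Let $\delta=I+N$, acting on $L$ by its third exterior power. Then
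\[
2n\,\bigl(Y\wedge K\wedge K+Y\wedge Y\wedge H\bigr)\subseteq(\delta-I)L.
\]
\end{lemma}

\begin{proof}
By the Smith normal form, $Y$ has a basis $y_1,\dots,y_d$ such that $q_iy_i=Nx_i$ for some $x_i\in H$ and positive integers $q_i$ with $q_1\cdots q_d=n$. For $z,z'\in K$ we have
\[
(\delta-I)(x_i\wedge z\wedge z')=q_i\,y_i\wedge z\wedge z',
\]
which takes care of the first summand.

For the second, let $a,b,c\in H$ and put
\begin{align*}
A&=Na\wedge Nb\wedge c, & B&=Na\wedge b\wedge Nc,\\
C&=a\wedge Nb\wedge Nc, & D&=Na\wedge Nb\wedge Nc.
\end{align*}
Since $N^2=0$, expanding term by term gives
\begin{multline*}
(\delta-I)\bigl(Na\wedge b\wedge c+a\wedge Nb\wedge c-a\wedge b\wedge Nc-Na\wedge Nb\wedge c\bigr)\\
=(A+B+D)+(A+C+D)-(B+C+D)-D=2A.
\end{multline*}
For $a=x_i$ and $b=x_j$ with $i\neq j$, this shows that $2q_iq_j\,y_i\wedge y_j\wedge c$ lies in $(\delta-I)L$. As $q_iq_j$ divides $n$, the lemma follows.
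\end{proof}

\section{The Ceresa class of a positive multitwist}
\label{sec:proof}

Let $\Lambda$ be a finite set of pairwise disjoint simple closed curves on $\Sigma_g^1$, and let $Y\subseteq H$ be the span of their homology classes. Let $f=\prod_{\ell\in\Lambda}T_\ell^{c_\ell}$, for the moment with arbitrary integers $c_\ell$. The classes $[\ell]$ pair to zero with each other, so by \eqref{eq:transvection} the action of $f$ on $H$ is $\delta=I+N$, where
\begin{equation}
\label{eq:N}
Nh=\sum_{\ell\in\Lambda}c_\ell\,\hat{i}([\ell],h)\,[\ell].
\end{equation}
In particular $NH\subseteq Y\subseteq K$, where $K=\ker N$.

\subsection{An adapted system of curves}

\begin{lemma}
\label{lem:curves}
There are an integer $0\leq d\leq g$ and simple closed curves $a_1,b_1,\dots,a_g,b_g$, disjoint except that each $a_i$ crosses $b_i$ once, such that
\begin{enumerate}
\item $b_1,\dots,b_d$ belong to $\Lambda$, and their classes span $Y$;
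\item for $j>d$, the curves $a_j$ and $b_j$ are disjoint from every curve of $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{b_1,\dots,b_d\}$ be a maximal subset of $\Lambda$ whose union has connected complement. Cutting along it leaves a surface $S$ of genus $g-d$. By maximality, every other $\ell\in\Lambda$ separates $S$. The side of $\ell$ without the puncture is bounded by $\ell$ and some copies of the $b_i$, which proves (1).

Genus is additive under cutting along separating curves, so the components of the complement of $\Lambda$ have total genus $g-d$. They therefore contain $g-d$ disjoint one-holed tori. In each of these choose two curves crossing once, and call them $a_j,b_j$ for $d<j\leq g$. After the tori are removed, $b_1\cup\dots\cup b_d$ still has connected complement. By the classification of surfaces \cite[\S1.3]{FM}, it is a standard nonseparating system in the remaining surface, so it has disjoint dual curves $a_1,\dots,a_d$ there.
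\end{proof}

Orient these curves so that $\alpha_i=[a_i]$ and $\beta_i=[b_i]$ form a symplectic basis of $H$, and set
\[
\tau=\prod_{i=1}^g\,(T_{a_i}T_{b_i}T_{a_i})^2 .
\]
By \eqref{eq:transvection}, the element $T_{a_i}T_{b_i}T_{a_i}$ sends $\alpha_i\mapsto-\beta_i$ and $\beta_i\mapsto\alpha_i$, and fixes the other basis vectors. So $\tau$ acts as $-I$ on $H$. By the braid relation, conjugation by $T_{a_i}T_{b_i}T_{a_i}$ interchanges $T_{a_i}$ and $T_{b_i}$, and by disjointness it fixes $T_{a_k}$ and $T_{b_k}$ for $k\neq i$. So $\tau$ commutes with every $T_{a_i}$ and every $T_{b_i}$.

\subsection{Symmetries of the commutator}

\begin{proposition}
\label{prop:symmetry}
The vector $v=J([f,\tau])$ lies in $Y\wedge K\wedge K+Y\wedge Y\wedge H$.
\end{proposition}

\begin{proof}
Each of the curves $b_1,\dots,b_g,a_{d+1},\dots,a_g$ either belongs to $\Lambda$ or is disjoint from it. The twists about these curves therefore commute with $f$. They also commute with $\tau$, hence with $[f,\tau]$. By \eqref{eq:equivariance}, they fix $v$.

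Expand $v$ in the basis of $L$ given by monomials in the $\alpha_i$ and $\beta_i$. On a monomial that contains $\alpha_i$ but not $\beta_i$, the operator $T_{b_i}-I$ replaces $\alpha_i$ by $-\beta_i$. The resulting monomials are linearly independent, and all other monomials are sent to zero. Thus no monomial of $v$ contains $\alpha_i$ without $\beta_i$. In the same way, invariance under $T_{a_j}$ shows that for $j>d$ no monomial of $v$ contains $\beta_j$ without $\alpha_j$. The only monomials left are
\[
\beta_i\wedge\beta_j\wedge\beta_k\quad(i,j,k\leq d)
\qquad\text{and}\qquad
\beta_i\wedge\beta_j\wedge\alpha_j\quad(i\leq d,\ j\neq i).
\]
Those with $j\leq d$ lie in $Y\wedge Y\wedge H$. Those with $j>d$ lie in $Y\wedge K\wedge K$, because $\alpha_j,\beta_j\in K$ by \eqref{eq:N} and Lemma~\ref{lem:curves}(2).
\end{proof}

\subsection{The torsion theorem}

\begin{theorem}
\label{thm:main}
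Let $\Lambda$ be a finite set of pairwise disjoint simple closed curves on $\Sigma_g^1$ or $\Sigma_g$, and let $f=\prod_{\ell\in\Lambda}T_\ell^{c_\ell}$ with every $c_\ell>0$. Let $Y\subseteq H$ be the span of the classes $[\ell]$, and let $I+N$ be the action of $f$ on $H$. Then $n=[Y:NH]$ is finite, and the Ceresa class $\mu(f)$, respectively $\nu(f)$, is annihilated by $2n$.
\end{theorem}

\begin{proof}
Consider $\Sigma_g^1$ first. For $x=\sum_{i\leq d}m_i\alpha_i$, formula \eqref{eq:N} and the fact that $b_1,\dots,b_d\in\Lambda$ give
\[
\hat{i}(Nx,x)=\sum_{\ell\in\Lambda}c_\ell\,\hat{i}([\ell],x)^2\;\geq\;\sum_{i\leq d}m_i^2 .
\]
So $N$ is injective on the span of $\alpha_1,\dots,\alpha_d$. Since $Y$ has rank $d$, the index $n$ is finite. Proposition~\ref{prop:symmetry} and Lemma~\ref{lem:algebra} now give $2n\,J([f,\tau])\in(\delta-I)L$, and $2n\,\mu(f)=0$ by \eqref{eq:criterion}.

On $\Sigma_g$, remove a point that lies on no curve of $\Lambda$. The same product of twists defines a positive multitwist $\tilde f\in\Gamma_g^1$ lifting $f$, with the same $Y$ and $N$. The class $\nu(f)$ is represented by $J([\tilde f,\tau])$ modulo $H$. Reducing the relation $2n\,J([\tilde f,\tau])\in(\delta-I)L$ modulo $H$ gives $2n\,\nu(f)=0$.
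\end{proof}

\section{Examples}
\label{sec:examples}

\begin{example}
A tropical curve with integral edge lengths determines a positive multitwist \cite[\S4.1]{CEL}. Its graph $G$ is the dual graph of $\Lambda$, and its edge lengths $c_e$ are the exponents. Up to sign, the matrix of $N$ from $\alpha_1,\dots,\alpha_d$ to $\beta_1,\dots,\beta_d$ is the Gram matrix of the form $\sum_e c_ex_e^2$ on $H_1(G,\Z)$. The matrix-tree theorem gives
\[
n=\sum_{T}\ \prod_{e\notin T}c_e,
\]
where $T$ runs over the spanning trees of $G$; see \cite[\S4.2]{CEL}. With unit edge lengths, the order of the Ceresa class thus divides twice the number of spanning trees, whatever the vertex weights. For $K_4$ this bound is $32$, and the order computed in \cite[Remark~7.5]{CEL} is $16$.
\end{example}

\begin{example}
Positivity was used only to show that $n$ is finite, so the conclusion $2n\,\mu(f)=0$ holds for any exponents with that property. Some such hypothesis is necessary. Let $f=T_aT_b^{-1}\in\Gamma_g^1$, where $a$ and $b$ are disjoint nonseparating curves that together bound a compact subsurface of genus $1$. Then $Y$ has rank $1$ while $N=0$. By \eqref{eq:equivariance} we have $J([f,\tau])=2J(f)$, and $J(f)\neq0$ by Johnson's computation \cite[\S6.6]{FM}. Since $(\delta-I)L=0$, the class $\mu(f)$ has infinite order.
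\end{example}

\end{document}
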